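# The height of factorization forests, semigroup by semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(S)$ be the optimal height in Simon's Factorization Forest Theorem for a finite semigroup $S$. We improve the known general upper bound for every $S$ that is not a group, and we show that elements outside subgroups contribute only logarithmically. We determine $h(S)$ up to an absolute constant factor for every finite semigroup, asymptotically for the full transformation monoids, and exactly for completely simple semigroups.

## 1. Introduction

Let $S$ be a finite semigroup. The *value* $[w]$ of a word $w\in S^+$ is the product of its letters. In a *factorization tree* of $w$, the leaves spell $w$ and every internal node is either binary or *wide*. A wide node has at least three children, all with the same idempotent value. Let $h(w)$ be the least height of such a tree, a single leaf having height $0$, and put
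$$h(S)=\sup_{w\in S^+}h(w).$$
Thus $h(S)$ is the least $k$ such that every homomorphism $\Sigma^+\to S$ has a factorization forest of height at most $k$.

A *class* means a $\mathcal J$-class, and *chains* refer to the $\mathcal J$-order. A class and its elements are *regular* if the class contains an idempotent. For a regular class $J$, let $G_J$ be a maximal subgroup in $J$, and let $N(J)$ be the number of elements of $J$ that lie in subgroups. For non-regular $J$ put $N(J)=1$. Let $N(S)$ be the maximum of $\sum N(J)$ over all chains. Let $L$ be the largest number of classes in a chain of regular classes, a parameter studied by Jecker [7]. Logarithms have base $2$.

### Previous results

Simon [13] proved $h(S)\le 9|S|$. Chalopin and Leung [2] obtained $7|S|$, and Colcombet [3] and Kufleitner [8] obtained $3|S|$. The best bounds known to me are the following.

* Kufleitner [9] proved $h(S)\le 3|S|-1$, with equality for nontrivial groups. He also proved $h(S)\le 2|S|$ for aperiodic $S$, and showed that this bound can be attained.
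* Colcombet [4] gives the refinement $h(S)\le 3N(S)-1$.

For rectangular bands, Simon [12] proved $h(S)\ge |S|$. Shallower trees are known for relaxed notions of factorization [1, 6], but these do not bound $h(S)$.

### New results

Put $\kappa(J)=1$ if $J$ is non-regular. Otherwise put
$$\kappa(J)=\min\{\,3N(J)-1,\ \ N(J)+|J|+|G_J|-1\,\}.$$

**Theorem 1.** The height $h(S)$ is at most the maximum of $\sum\kappa(J)$ over all chains. In particular, $h(S)\le 3N(S)-2$ unless $S$ is a group.

**Theorem 2.** Let $n=|S|$, let $g$ be the largest order of a subgroup, and let $\gamma$ be the number of elements that lie in subgroups.

(a) We have $h(S)\le 3n-\lceil n/g\rceil$. Equality is attained for all $n\ge g\ge2$.

(b) We have
$$h(S)<3\gamma+L\log\Bigl(1+\frac{n-\gamma}{L}\Bigr).$$
For all $n\ge\gamma\ge L\ge1$, some semigroup with these parameters comes within $5L$ of this bound.

For example, for $\langle a\mid a^n=a^{n+1}\rangle$ the earlier general bounds are linear in $n$, whereas (b) gives $3+\log n$.

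In Section 7 we define a rank $\rho(S)$ by a finite recursion on the multiplication table, without reference to words or trees.

**Theorem 3.** Every finite semigroup satisfies
$$\tfrac23\bigl(\rho(S)+L\bigr)-1\ \le\ h(S)\ \le\ 6\bigl(\rho(S)+L\bigr).$$

**Theorem 4.** Let $T_n$ be the full transformation monoid, $I_n$ the symmetric inverse monoid, and $F$ a finite field. As $n\to\infty$,
$$h(T_n)=\bigl(2+O(1/n)\bigr)\max_k\binom nk k!\,k^{n-k},$$
$$h(I_n)=(3+o(1))\,n!,\qquad h(\mathrm{Mat}_n(F))=(3+o(1))\,|GL_n(F)|.$$

By comparison, $N(T_n)$ is the sum of the terms $\binom nk k!\,k^{n-k}$. By Stirling's formula, this sum exceeds the largest term by a factor $\Theta(\sqrt n)$.

**Theorem 5.** If $S$ is completely simple, then $h(S)=\max_{z\in R_e\times L_e}\tau_z(X_S)$, in the notation of Section 2. In particular, $h(S)=2|S|-1$ for every rectangular band. For arbitrary $S$, computing $h(S)$ from the multiplication table is NP-hard.

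Colouring positions by Green-theoretic data and eliminating one colour at a time is the method of [2, 3, 8]. Our recursive lower-bound words are in the spirit of [2, 9, 12], and $\rho$ is analogous to Eggan's cycle rank [5]. The main new ingredients are an exact cost for the order of elimination and a map that carries eliminated colours from one class to another. We use standard facts about Green's relations and Rees coordinates [11].

## 2. Colours and tours

Write $t\ge s$, and say that $t$ is *above* $s$, if $s\in S^1tS^1$. The value of a factor of $w$ is above $[w]$. Let $\ell(s)\le L$ be the largest length of a chain of regular classes above $s$, where the class of $s$ itself is allowed. If $t\ge s$ then $\ell(t)\le\ell(s)$, and this is strict if $s$ is regular and $t>s$.

The *positions* of $w$ are its letter boundaries $0,\dots,|w|$. All but the first and last are *inner*. The *cuts* of a node are the positions separating its children.

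### Colours

Fix an idempotent $e=e_J$ in each regular class $J$. Let $R_e$ and $L_e$ be its $\mathcal R$-class and $\mathcal L$-class. The *colours* of $J$ are the elements of
$$X_J=\{(x,y)\in eS\times Se:\ xy=e\}\subseteq R_e\times L_e .$$
For each colour $(x,y)$, the element $yx$ is idempotent.

Take Rees coordinates $J=I\times G_J\times\Lambda$ with sandwich matrix $(p_{\lambda i})$, where $p_{11}=1$ and $e=(1,1,1)$. The colours are the pairs
$$\bigl((1,a,\lambda),(i,b,1)\bigr)\quad\text{with}\quad a\,p_{\lambda i}\,b=1. \tag{1}$$
Each nonzero matrix entry gives $|G_J|$ colours, so $|X_J|=N(J)$.

An *arrow* of $J$ is a triple $((x,y),s,(x',y'))$ consisting of two colours and a *label* $s\in S$ such that $xs=x'$ and $y=sy'$. Consecutive arrows compose by multiplying their labels. A *$J$-run* of $w$ is a path of arrows whose labels spell $w$. It assigns a colour to every position. The run is *in $C$* if all these colours belong to $C$.

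We need four facts.

**(F1)** *An element labels an arrow of $J$ if and only if it is above $J$.*
An arrow satisfies $xsy'=e$. Conversely, write $e=\alpha s\beta$ with $\alpha\in eS$ and $\beta\in Se$, and take the colours $(\alpha,s\beta)$ and $(\alpha s,\beta)$.

**(F2)** *An arrow $((x,y),[w],(x',y'))$ is the composite of a unique run of $w$.*
This run gives the position $w'|w''$ the colour $(x[w'],[w'']y')$. In particular, every word has a $J$-run when $J$ is the minimal ideal.

**(F3)** *If the label $s$ of an arrow $((x,y),s,(x',y'))$ lies in $J$, then $s=yx'$. Any two colours are joined by such an arrow.*
By stability, $y=sy'$ gives $s=yt$ for some $t\in S^1$. Then $x'=xs=et$, so $s=yet=yx'$. The second assertion follows from $x(yx')=x'$ and $(yx')y'=y$.

**(F4)** *Every $x\in R_e$ and every $y\in L_e$ occurs in a colour.*
If $ty=e$, then $(et,y)$ is a colour, and dually. Consequently, for $x,\tilde x\in R_e$ and $y,\tilde y\in L_e$, the equation $yx=y\tilde x$ implies $x=\tilde x$, and $yx=\tilde yx$ implies $y=\tilde y$.

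### Tours

Let $\delta\in\{0,1,2\}$ be the Hamming distance on pairs. For a pair $z$ and a finite set $D$ of pairs, define $\tau_z(\emptyset)=0$ and
$$\tau_z(D)=\min_{c\in D}\bigl(\delta(z,c)+1+\tau_c(D\setminus\{c\})\bigr).$$
So $\tau_z(D)$ is $|D|$ plus the length of a shortest route from $z$ through all of $D$. The triangle inequality gives
$$\tau_z(D)\le\delta(z,z')+\tau_{z'}(D). \tag{2}$$
For $D\subseteq X_J$ we have
$$2|D|-1\le\tau_z(D)\le\min\{3|D|,\ 2|D|+|R_e|\}. \tag{3}$$
For the last bound, visit colours with the same first coordinate consecutively.

Let $*$ be a symbol outside $S$.

**Lemma 6.** For every $y\in L_e$ we have $\tau_{(*,y)}(X_J)\le\kappa(J)$.

*Proof.* By (F4), the first step of the route can have length $1$. This gives the bound $3N(J)-1$.

For the other bound, replace the zero entries of the sandwich matrix by $1$. Then (1) defines a set $X'\supseteq X_J$ with $|G_J|$ pairs over each point of $I\times\Lambda$, so $|X'|=|J|$.

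Traverse $I\times\Lambda$ row by row, changing one coordinate at each step and starting in the row $i$ of $y$. A step that preserves $\lambda$ matches the pairs over its two points bijectively, by equality of first coordinates. A step that preserves $i$ does the same by second coordinates. Hence $X'$ is partitioned into $|G_J|$ paths with steps of length $1$. One of these paths begins at a pair with second coordinate $y$.

Follow that path and then the others. The resulting route from $(*,y)$ has length at most
$$1+(|J|-|G_J|)+2(|G_J|-1)=|J|+|G_J|-1 .$$
Skipping the pairs outside $X_J$ does not lengthen it. ∎

**Lemma 7.** Let $w=w_1\cdots w_m$ be divided into nonempty blocks, whose boundaries $i=0,\dots,m$ carry pairs $(x_i,y_i)$. Suppose that the inner boundaries carry colours from $D\subseteq X_J$, and that
$$[w_{i+1}\cdots w_j]=y_ix_j\qquad\text{whenever } i<j\text{ and }x_j\ne *.$$
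Then $w$ has a tree with the blocks as leaves and height at most $\tau_z(D)$, where $z=(x_m,y_0)$.

*Proof.* Call $(x_j,y_i)$ the *state* of $w_{i+1}\cdots w_j$. We use induction on $|D|$. If $D$ is empty, then $m=1$.

Otherwise let $c=(x,y)$ attain the minimum defining $\tau_z(D)$, and put $T=\tau_c(D\setminus\{c\})$. If no inner boundary has colour $c$, apply induction and (2).

If some inner boundary has colour $c$, cut at all such boundaries. Every resulting piece has state $c$, except the first piece when $y_0\ne y$ and the last piece when $x_m\ne x$. So there are exactly $\delta(z,c)$ exceptional pieces. Their states are at distance $1$ from $c$, so they have trees of height at most $T+1$.

The other pieces have the idempotent value $yx$ and have trees of height at most $T$. If there are several of them, join them under one node. Then attach the exceptional pieces one at a time by binary nodes. The height is at most $T+1+\delta(z,c)$. ∎

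## 3. The upper bounds in Theorems 1 and 2

Let $A(s)$ be the supremum of $h(wb)$, where $b$ is a letter and either $w$ is empty or $[w]\ge s$. Then $h(S)=\max_sA(s)$. A maximum over the empty set is taken to be $0$.

**Lemma 8.** (a) If $s$ lies in a regular class $J$, then
$$A(s)\le\max_{y\in L_e}\tau_{(*,y)}(X_J)+\max_{t>s}A(t).$$

(b) Let $P$ be an ideal containing no regular element above $s$. Suppose that $P$ contains at most $\nu$ classes above $s$. Then
$$A(s)\le\lceil\log(\nu+1)\rceil+\max_{t\ge s,\ t\notin P}A(t).$$

*Proof.* Let $[w]\ge s$ and let $b$ be a letter.

(a) Repeatedly remove from $w$ its shortest prefix with value in $J$, as long as one exists. This gives $w=w_1\cdots w_mw'$. Each of the blocks $w_1,\dots,w_m,w'b$, with its last letter deleted, is empty or has value strictly above $s$. So each block has height at most $\max_{t>s}A(t)$.

Label the boundaries $0,\dots,m$ by a $J$-run of $w$, and label the final boundary $(*,*)$. Every factor $w_{i+1}\cdots w_j$ has value in $J$. By (F3), Lemma 7 applies.

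(b) Factor in the same way, using shortest prefixes with value in $P$. Each of the $m+1$ blocks has height at most the stated maximum.

The elements $p_i=[w_1\cdots w_i]$ lie in $P$ and above $s$. We claim that their classes are distinct. Otherwise $p_i\mathrel{\mathcal J}p_{i+1}$ for some $i$, and stability gives $p_i=p_i[w_{i+1}]t$ with $t\in S^1$. The idempotent power $f$ of $[w_{i+1}]t$ lies in $P$ and satisfies $p_i=p_if$. Hence $f\ge s$, a contradiction.

Thus $m\le\nu$. Join the blocks by a balanced binary tree. ∎

**Proof of Theorem 1.** For regular $s$, use Lemmas 6 and 8(a). For non-regular $s$, use Lemma 8(b) with $P=S^1sS^1$ and $\nu=1$. In both cases $A(s)\le\kappa(J)+\max_{t>s}A(t)$, where $J$ is the class of $s$. Induction gives the chain bound.

We always have $\kappa(J)\le3N(J)-1$. If $S$ has at least two classes, then so does every maximal chain, and $h(S)\le3N(S)-2$. If $S$ has one class and is not a group, then $N(S)=|S|>|G_S|$, so $\kappa(S)\le3|S|-2$. ∎

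**Upper bound in Theorem 2(a).** For regular $J$,
$$\kappa(J)\le2|J|+|G_J|-1\le(3-1/g)|J|.$$
The bound $\kappa(J)\le(3-1/g)|J|$ also holds for non-regular $J$. Sum over a chain and round down. ∎

**Upper bound in Theorem 2(b).** Since the minimal ideal is regular, non-regular elements have $\ell\le L-1$. Let $\nu_j$ be the number of non-regular classes with $\ell=j$, and put $a_j=\lceil\log(\nu_j+1)\rceil$. Let $\theta(s)$ be the maximum of $\sum\kappa(J)$ over chains of regular classes above $s$. We prove by downward induction in the $\mathcal J$-order that
$$A(s)\le\theta(s)+\begin{cases}\sum_{i<\ell(s)}a_i&\text{if $s$ is regular},\\[2pt] \sum_{i\le\ell(s)}a_i&\text{otherwise.}\end{cases}$$

If $s$ lies in a regular class $J$, then every $t>s$ has $\ell(t)<\ell(s)$ and $\theta(t)\le\theta(s)-\kappa(J)$. Apply Lemmas 6 and 8(a).

If $s$ is non-regular and $\ell(s)=j$, consider the ideal
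$$P=\{t:\ell(t)>j\}\cup\{t\text{ non-regular}:\ell(t)=j\}.$$
It contains at most $\nu_j$ classes above $s$, all non-regular. By induction, every $t\ge s$ outside $P$ has $A(t)\le\theta(s)+\sum_{i<j}a_i$. Apply Lemma 8(b).

There are at least $L$ regular classes, so
$$\theta(s)\le\sum_{J\text{ regular}}(3N(J)-1)\le3\gamma-L.$$
Since $\sum\nu_j\le n-\gamma$, concavity gives $\sum_{j<L}a_j<L+L\log(1+(n-\gamma)/L)$. Adding these two estimates proves the bound. ∎

## 4. Lower bounds

**Lemma 9.** Let $X$ be a finite nonempty set of pairs, and let $B\ge1$ be an integer. There is a sequence $U$ over $X$ with the following property.

Take a factorization tree of height at most $B$ for a word whose positions carry pairs $(x_i,y_i)$. Call $(x_j,y_i)$ the *state* of a node extending from position $i$ to position $j$, and let $z$ be the state of the root. Assume that:

1. every cut of a wide node carries the state of that node;
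2. some interval of inner positions is partitioned into nonempty subintervals, called *cells*, each carrying a single pair, and these pairs spell $U$.

Then some wide node of depth at least $\tau_z(X)-1$ has an entire cell among its inner positions.

*Proof.* Let $U_\emptyset$ be empty. For nonempty $C\subseteq X$, define
$$V_C=\prod_{c\in C}\bigl(U_{C\setminus\{c\}}\,c\bigr),\qquad U_C=V_C^{\,2^B},$$
with the product taken in any order. We prove the statement for $C$ and $U_C$ by induction on $|C|$.

Walk down from the root, keeping a power of $V_C$ among the inner positions of the current node.

* At a binary node, the cut misses one half of this power. Move to the child containing that half. At most one coordinate of the state changes.
* At a wide node with state outside $C$, assumption 1 shows that no cut meets the power. Move to the child containing it. The state is unchanged.

The height is at most $B$, and a leaf has no inner positions. So after fewer than $B$ steps we reach a wide node with state $c\in C$ that still contains $V_C$. Its depth is at least $\delta(z,c)$.

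If $C=\{c\}$, we are done. Otherwise the cuts of this node miss a copy of $U_{C\setminus\{c\}}$, which therefore lies inside a child. That child has state $c$. Induction gives a suitable wide node at depth at least
$$\delta(z,c)+1+\tau_c(C\setminus\{c\})-1\ge\tau_z(C)-1.\qquad∎$$

**Corollary 10.** For every regular class $J$ and every $z\in R_e\times L_e$, we have $h(S)\ge\tau_z(X_J)$.

*Proof.* Write $z=(x,y)$. Take $U$ from Lemma 9 with $X=X_J$ and $B=\tau_z(X_J)$. Prepend a colour with second coordinate $y$, and append a colour with first coordinate $x$. By (F3), the resulting sequence is a run of a word over $J$.

The factor between positions $i<j$ has value $y_ix_j$. If a wide node from $i$ to $j$ has a cut $k$, then $y_ix_k=y_ix_j=y_kx_j$. So $(x_k,y_k)=(x_j,y_i)$ by (F4). Lemma 9 now excludes trees of height less than $B$. ∎

**Proof of Theorem 5.** For completely simple $S$, apply Lemma 7 with single letters as blocks, together with Corollary 10. In a rectangular band, $X_S=R_e\times L_e$. This grid can be traversed from any point by steps of length $1$, so $h(S)=2|S|-1$.

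For hardness we use the theorem of Lai and Wei [10]: it is NP-complete to decide whether the edges of a bipartite graph can be ordered so that consecutive edges share a vertex.

Given an instance with at least one edge, delete isolated vertices and take five disjoint copies. Let $m$ be the total number of edges. Let $S=J\cup\{0\}$ be the Rees matrix semigroup over the trivial group whose sandwich matrix is the biadjacency matrix of this graph. By (1), the colours of $J$ are the edges.

Let $\lambda$ be the least total Hamming length of an ordering of the colours. Corollary 10, and Lemma 8(a) applied to $J$ and $\{0\}$, give
$$m+\lambda\le h(S)\le m+\lambda+4.$$
In a yes-instance, $\lambda=(m-1)+4$. In a no-instance, each copy needs at least two paths with steps of length $1$, so $\lambda\ge(m-1)+9$. Hence the yes-instances are exactly those with $h(S)\le2m+7$. ∎

### Sharpness of Theorem 2

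Call a word $u$ *$k$-hard* in $S$ if every word over $S$ containing $u$ as a factor has height at least $k$.

**Lemma 11.** If $u$ and $v$ are nonempty $k$-hard words and $[uv]$ is non-regular, then $uv$ is $(k+1)$-hard.

*Proof.* In any tree, take the lowest node containing a given occurrence of $uv$. Suppose it has two cuts inside $uv$. Then it is wide and has a child within $uv$. Its idempotent value is then both above and below $[uv]$, which is impossible. So there is only one such cut, and some child contains $u$ or $v$. ∎

**Lemma 12.** Let $\psi:S\to G$ be a homomorphism onto a group, let $v$ be a nonempty word whose letters all map to $1$, and let $B\ge1$. There is a word $u$ with the following property. Every tree of height at most $B$ for a word $w$ containing $u$ has a wide node that contains $v$ and has depth at least $3|G|-3$. If $\psi([w])\ne1$, the depth can be taken to be at least $3|G|-2$.

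*Proof.* Apply Lemma 9 to the diagonal $X$ of $G\times G$, obtaining $U=(g_1,g_1)\cdots(g_m,g_m)$. Put
$$u=b_1v\,b_2v\cdots b_mv\,b_{m+1},$$
where the $b_i$ are letters with $\psi(b_1\cdots b_i)=g_i$ for $i\le m$.

In $w=w'uw''$, label the position after a prefix $p$ by $(a,a)$, where $a=\psi([w'])^{-1}\psi([p])$. The children of a wide node map to $1$, so assumption 1 holds. The cells are the sets of positions of the displayed copies of $v$, endpoints included.

Distinct elements of $X$ have distance $2$, so $\tau_z(X)\ge3|G|-2$. If $\psi([w])\ne1$, then $z\notin X$ and $\tau_z(X)\ge3|G|-1$. ∎

The *ordinal sum* $S_1\oplus\dots\oplus S_k$ is the disjoint union of the semigroups $S_i$, in which the product of two elements from different summands is the one from the later summand.

**Proposition 13.** Let $S=G_1\oplus\dots\oplus G_k$ be an ordinal sum of groups, and put $\sigma_i=\sum_{j\le i}(3|G_j|-1)$. Then $h(S)\ge\sigma_k-1$. If $G_k$ is nontrivial, then $h(S)=\sigma_k$.

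*Proof.* Let $S_i=G_1\oplus\dots\oplus G_i$. Let $\psi_i:S_i\to G_i$ fix $G_i$ and send $S_{i-1}$ to the identity. We construct words $u_i$ that are $(\sigma_i-1)$-hard in $S_i$.

Obtain $u_i$ from Lemma 12 with $\psi=\psi_i$, $B=\sigma_i$ and $v=1_{G_i}u_{i-1}^{2^B}$, where $u_0$ is empty. Take a tree of height at most $B$ for a word containing $u_i$. It has a wide node containing $v$ at depth at least $3|G_i|-3$. For $i=1$ this proves the claim.

For $i>1$, this node and its children have value in $G_i$. Any node with value in $G_i$ has at most one cut inside a power of $u_{i-1}$, because every child of such a wide node contains a letter of $G_i$. We can therefore walk down, keeping half of the power at each step, until we reach a node with value in $S_{i-1}$ that contains $u_{i-1}$. This takes at least two steps. Hence the height is at least
$$(3|G_i|-3)+2+(\sigma_{i-1}-1)=\sigma_i-1.$$

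If $G_k$ is nontrivial, append a letter to $u_k$ so that the image under $\psi_k$ is not $1$. Lemma 12 then gives one more level. Theorem 1 gives the matching upper bound. ∎

**Corollary 14.** Every finite semigroup satisfies $h(S)\ge2L-1$.

*Proof.* Let $e,f$ be idempotents with $f=aeb$, where $a,b\in S^1$. Then $f'=ebfae$ is an idempotent in the class of $f$, and $ef'=f'e=f'$. Repeating this along a chain of regular classes, as in [7], embeds an ordinal sum of $L$ trivial groups in $S$. Apply Proposition 13. ∎

**Sharpness in Theorem 2(a).** Take an ordinal sum of $\lceil n/g\rceil$ cyclic groups whose orders are at most $g$ and sum to $n$, the last having order $g$. Apply Proposition 13. ∎

**Sharpness in Theorem 2(b).** Put $\mu=1+(n-\gamma)/L$. Choose $m_1,\dots,m_L\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with sum $L\mu$. Let $T$ be the ordinal sum of the semigroups $\langle a_i\mid a_i^{m_i}=a_i^{m_i+1}\rangle$, and let $0$ be its zero. For a group $G$ of order $\gamma-L+1$, the semigroup
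$$S=(T\times\{1\})\cup(\{0\}\times G)\subseteq T\times G$$
has the prescribed parameters. Identify $T$ with $T\times\{1\}$.

Let $j_i\ge0$ be least with $2^{j_i+1}\ge m_i$. Then $j_i\ge\log\mu-2$. Define $v_0$ to be empty and $v_i=(v_{i-1}a_i)^{2^{j_i}}$. Since $a_i^r$ is non-regular for $r<m_i$, Lemma 11 shows that $v_L$ is $\sum j_i$-hard.

Apply Lemma 12 to $v_L$ and the projection onto $G$, with $B=h(S)$. This gives
$$h(S)\ge3|G|-3+\sum j_i\ge3\gamma+L\log\mu-5L.\qquad∎$$

## 5. Carrying colours between classes

The proof of Theorem 1 starts again with all colours available whenever it enters a new class. We now show how to retain the colours already eliminated.

For every regular class $K$ and every $s\in K$, fix an arrow $\bar a_s=((\bar x,\bar y),s,(\bar x',\bar y'))$ of $K$. By (F3), $s=\bar y\bar x'$. For an arrow $a=((x,y),s,(x',y'))$ of any regular class $J$, with label $s\in K$, define
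$$\pi_a:X_K\to X_J,\qquad \pi_a(\xi,\eta)=(x\bar y\xi,\ \eta\bar x'y').$$
The image is a colour of $J$, because $x\bar y\xi\eta\bar x'y'=xsy'=e_J$.

Suppose $[w]=s\in K$. Call an inner position of $w$ *deep* if both its prefix and its suffix have value in $K$. By (F2), the arrows $a$ and $\bar a_s$ determine a $J$-run and a $K$-run of $w$.

**(F5)** *At a deep position, the $J$-colour is the image of the $K$-colour under $\pi_a$.*
If the $K$-colour is $(\xi,\eta)$, then by (F3) the prefix has value $\bar y\xi$ and the suffix has value $\eta\bar x'$. Now use (F2).

**Lemma 15.** Let $w$ have a $J$-run in $C$ with composite $a$, and suppose that $[w]$ lies in a regular class $K$. Let $D\subseteq X_K$. Then $w$ has a tree of height at most
$$\min\{3|D|,\ 2|D|+|R_{e_K}|\}+3$$
whose leaves are factors of the following three kinds:

1. single letters;
2. words with value strictly above $K$;
3. words with a $K$-run in $\pi_a^{-1}(C)\setminus D$.

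*Proof.* Use the $K$-run determined by $\bar a_{[w]}$. Choose an inclusion-maximal set of inner positions with $K$-colours in $D$ that divides $w$ into blocks with values in $K$. Such a set exists, since the empty set qualifies. By (F3), Lemma 7 and (3), the blocks can be joined in height at most $\min\{3|D|,2|D|+|R_{e_K}|\}$.

Let $v$ be a block. A deep position of $v$ is also deep in $w$, so by (F5) its $K$-colour lies in $\pi_a^{-1}(C)$. By maximality, this colour is not in $D$.

The deep positions of $v$ form an interval. If this interval is nonempty, write $v=p\,b\,v^\circ b'p'$, where $v^\circ$ extends from the first deep position to the last and $b,b'$ are letters. If it is empty, write $v=p\,b\,p'$, where $pb$ is the shortest prefix with value in $K$.

In both cases, each of $p,p'$ is empty or of kind 2. The word $v^\circ$ is empty or of kind 3. The at most five pieces can be joined by a binary tree of height at most $3$. ∎

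## 6. The classical monoids

Let $S$ be a regular monoid with group of units $G$. The group $G$ acts on each $X_J$ by $(x,y)\cdot\sigma=(x\sigma,\sigma^{-1}y)$. Every map $\pi_a$ commutes with this action.

Let $M=\max_JN(J)$. Let $\omega$ be the largest number of orbits on any $X_J$, and let $r$ be the largest size of an $\mathcal R$-class.

**Proposition 16.** For every integer $q\ge1$, with $b=M/q+\omega$,
$$2M-1\le h(S)\le(q+L)\bigl(\min\{3b,\,2b+r\}+3\bigr).$$

*Proof.* The lower bound follows from Corollary 10 and (3).

Put $Q=\min\{3b,2b+r\}+3$. Call $C\subseteq X_J$ *$j$-thin* if $|C\cap O|\le j|O|/q$ for every orbit $O$. An equivariant map between two orbits is surjective with fibres of equal size. Hence the preimage of a $j$-thin set under $\pi_a$ is $j$-thin.

We prove by induction on $j+\ell([w])$ that a word $w$ with a run in a $j$-thin set $C$ satisfies
$$h(w)\le Q\bigl(j+\ell([w])\bigr).$$
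For $j=0$ there is no such word.

For $j\ge1$, let $a$ be the composite of the run. Removing at most $\lceil|O|/q\rceil$ colours from each orbit $O$ makes $\pi_a^{-1}(C)$ $(j-1)$-thin. The removed set $D$ has at most $b$ elements. Apply Lemma 15. Leaves of kind 2 inherit a run in $C$ and have smaller $\ell$. Leaves of kind 3 have a run in a $(j-1)$-thin set and no larger $\ell$. This proves the claim.

Finally, every set of colours is $q$-thin. ∎

**Proof of Theorem 4.** In $T_n$, acting on the right, the classes are given by the ranks $k=1,\dots,n$, so $L=n$. The class of rank $k$ has $\binom nk k^{n-k}$ idempotents and maximal subgroups of order $k!$. Thus
$$M=\max_k\binom nk k!\,k^{n-k}\ \ge\ 2^{\lfloor n/3\rfloor}n!,$$
where the inequality follows by taking $k=n-\lfloor n/3\rfloor$.

An $\mathcal R$-class of rank $k$ consists of the $n!/(n-k)!$ maps with a given kernel, and the symmetric group acts transitively on it. Hence $r\le n!$, and every orbit of colours of rank $k$ has at least $n!/(n-k)!$ elements. Therefore $\omega\le\max_kk^{n-k}\le n!$. Proposition 16 with $q=n^2$ gives $h(T_n)=(2+O(1/n))M$.

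In $I_n$, a colour is an injection with a fixed domain, together with its inverse. The units act transitively on these pairs.

In $\mathrm{Mat}_n(F)$, a colour of rank $k$ amounts to a $k\times n$ matrix $x$ and an $n\times k$ matrix $y$ whose product is the identity. The rows of $x$, followed by a basis of the left kernel of $y$, form a basis of $F^n$. Changing to this basis puts $(x,y)$ in a standard form, so the units again act transitively.

In both cases $\omega=1$, $M=|G|$ and $L=n+1$. Proposition 16 with $q=n^2$ gives $h(S)\le(3+o(1))|G|$. Proposition 13 gives $h(S)\ge h(G)\ge3|G|-2$. ∎

## 7. The height of an arbitrary finite semigroup

Let $S$ be arbitrary again. For a regular class $J$ and $C\subseteq X_J$, a *$C$-arrow* is an arrow of $J$ with both ends in $C$. We define sets $E_k(C)$ of $C$-arrows simultaneously for all $J$ and $C$.

Let $E_0(C)$ consist of all $C$-arrows. Let $E_{k+1}(C)$ be the smallest set that is closed under composition with $C$-arrows on either side and contains:

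(i) every composite $a_1a_2$ with $a_1,a_2\in E_k(C)$ whose label is non-regular;

(ii) every $C$-arrow $a$ with label in a regular class $K$ such that
$$E_k\bigl(\pi_a^{-1}(C)\setminus\{d\}\bigr)\ne\emptyset\quad\text{for every }d\in X_K.$$

**Definition.** The rank $\rho(S)$ is the least $k$ for which all the sets $E_k(C)$ are empty.

The following arguments hold for any choice of the idempotents $e_J$ and the arrows $\bar a_s$.

**Lemma 17.** Every $a\in E_k(C)$ is the composite of a run in $C$ of a $k$-hard word. Consequently $\rho(S)$ exists and $\rho(S)\le h(S)+1$.

*Proof.* We use induction on $k$. For $k=0$, take a single letter. In the step from $k$ to $k+1$, the property is preserved under composition with $C$-arrows, and Lemma 11 handles (i).

Let $a$ be as in (ii), with label $s\in K$. For each $d\in X_K$, induction gives a $k$-hard word $u_d$ with a $K$-run in $\pi_a^{-1}(C)\setminus\{d\}$. Take three copies of each of these runs. Using (F3), connect them all by arrows with labels in $K$. Add one such arrow at each end, so that the resulting run has the same endpoints as $\bar a_s$. Let $w$ be its word.

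By (F1), $[w]$ is above $K$. Since $w$ contains letters from $K$, we have $[w]\in K$, and so $[w]=s$ by (F3). Every inner position is deep, because the first and last letters lie in $K$. By (F5), the run of $w$ with composite $a$ is in $C$.

It remains to show that $w$ is $(k+1)$-hard. In any tree, take the lowest node containing an occurrence of $w$. Let $i_1<\dots<i_m$ be its cuts inside $w$. It suffices to find a copy of some $u_d$ with no cut inside it, since that copy lies in a child. If $m\le2$, such a copy clearly exists.

If $m\ge3$, the node is wide and has a child within $w$, so its value $f$ lies in $K$. Write $(x_i,y_i)$ for the $K$-colours of $w$. By (F3), $y_{i_p}x_{i_q}=f$ for all $p<q$. By (F4), the cuts $i_2,\dots,i_{m-1}$ therefore all have the same colour $d$. This colour does not occur in the run of $u_d$. The two remaining cuts split at most two of the three copies of $u_d$. ∎

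**Lemma 18.** If $w$ has a run in $C$ whose composite $a$ is not in $E_k(C)$, then $h(w)\le6\bigl(k+\ell([w])\bigr)$.

*Proof.* We use induction on $k+\ell([w])$. The hypothesis forces $k\ge1$. Each nonempty factor of $w$ inherits a run in $C$, and hence a composite arrow.

Suppose that $[w]$ is non-regular. Let $u$ be the longest proper prefix that is empty or has its arrow outside $E_{k-1}(C)$. Write $w=ubv$ with $b$ a letter. If $v$ is nonempty, then the arrow of $ub$ lies in $E_{k-1}(C)$, so by (i) the arrow of $v$ does not. Apply induction to those of $u,v$ that are nonempty, and join the pieces with two more levels.

Suppose that $[w]$ lies in a regular class $K$. By (ii), there is $d\in X_K$ with $E_{k-1}(\pi_a^{-1}(C)\setminus\{d\})=\emptyset$. Lemma 15 with $D=\{d\}$ gives a tree of height at most $6$.

A leaf of kind 2 has smaller $\ell$. Its arrow lies outside $E_k(C)$, since that set is closed under composition with $C$-arrows. A leaf of kind 3 satisfies the hypothesis with $k-1$ in place of $k$. So every leaf has height at most $6(k+\ell([w])-1)$. ∎

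**Proof of Theorem 3.** Every word has a run, so Lemma 18 with $k=\rho(S)$ gives the upper bound. Lemma 17 and Corollary 14 give $\rho(S)+L\le\frac32(h(S)+1)$, which is the lower bound. ∎

The recursion for $\rho$ ranges over exponentially many sets $C$. We leave open whether $h(S)$ can be approximated within a constant factor in polynomial time.
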